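# Non-genuine matched pairs of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

A matched pair of groups $H_1,H_2\subseteq H$ is non-genuine if $H_1H_2$ fills $H$ only up to a non-empty null set. Delvaux, Van Daele and Wang asked whether such pairs fit into a theory of non-genuine matched pairs of multiplier Hopf algebras. We define this notion for the case where the product is open, and we determine what it contains.

For arbitrary regular multiplier Hopf algebras, we show that the pair is genuine as soon as the adjoint action of one component is inner faithful. For locally compact quantum groups, every matched pair lies over a canonical matched pair of groups $H_1,H_2\subseteq H$. The main theorem says that if the product of the two quantum subgroups is open, then it is exactly the inverse image of $H_1H_2$. Such a pair is therefore genuine if and only if the underlying pair of groups is genuine. For algebraic quantum groups with positive integrals, these groups can be taken totally disconnected.

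## 0. Introduction

The bicrossproducts in [De-VD-W] are modelled on a group that is the product of two subgroups with trivial intersection. For locally compact groups, less is needed. It suffices that $H_1H_2$ has a complement of measure zero in $H$, see [V-V] and [B-S-V]. The resulting quantum group is regular precisely when $H_1H_2=H$, and semi-regular precisely when $H_1H_2$ is open [B-S-V].

Section 5 of [De-VD-W] asks for a version of such *non-genuine* pairs for multiplier Hopf algebras. A factorization of a quantum group has a natural *big cell*, an ideal that plays the role of $H_1H_2$. One might expect its complement to be a new kind of non-commutative space. We prove that an open big cell is always cut out by functions on an ordinary group.

The closest earlier work is the following. Baaj and Vaes [B-V] construct the double crossed product of any matched pair of locally compact quantum groups and study its C\*-algebra. Müller, Peña Pollastri and Plavnik [M-P-P] show that an exact factorization of a fusion category induces one of its universal grading group. Proposition 2.2 below is the locally compact analogue of that result. In the finite setting all factorizations are genuine, so the problem studied here does not arise.

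*Content of the paper*

In *Section* 1 we define open matched pairs of multiplier Hopf algebras. The big cell is obviously invariant under left translations by the first component and right translations by the second. We show that it is also invariant under *left* translations by the coefficients of the adjoint action of the *second* component. This gives Theorem 1.7, which needs neither integrals nor an involution.

In *Section* 2 we attach a matched pair of groups to any matched pair of locally compact quantum groups.

*Section* 3 contains the main result, Theorem 3.3, and its form for algebraic quantum groups, Theorem 3.5.

*Section* 4 gives examples, and *Section* 5 states what remains open.

*Notations, conventions and basic references*

For multiplier Hopf algebras we refer to [VD1] and [VD2]. We use local units, the Sweedler notation, and extensions of non-degenerate homomorphisms to multiplier algebras. The identity map is $\iota$. The symbol $\otimes$ denotes the algebraic, minimal or von Neumann tensor product, according to the context.

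Locally compact quantum groups are those of [K-V], and they are assumed second countable. For $G=(M,\Delta)$, the left regular unitary $W\in M\otimes\widehat M$ satisfies
$$\Delta(x)=W^*(1\otimes x)W,\qquad(\Delta\otimes\iota)W=W_{13}W_{23}.$$
For $\omega\in\widehat M_*$ we put $a_\omega=(\iota\otimes\omega)W$. These elements form the Fourier algebra, which is dense in the reduced C\*-algebra $C_0(G)$.

A closed subgroup $G_1=(M_1,\Delta_1)$ is given by a normal embedding of $\widehat M_1$ onto a subalgebra $L_1\subseteq\widehat M$, respecting the coproducts. We view its regular unitary $W_1$ in $M_1\otimes L_1$. The left translation action $\gamma_1(x)=W_1^*(1\otimes x)W_1$ satisfies $(\gamma_1\otimes\iota)W=(W_1)_{13}W_{23}$. Its fixed point algebra is $M\cap L_1'$.

A right coideal is a von Neumann subalgebra $X\subseteq M$ with $\Delta(X)\subseteq X\otimes M$. We use four known results.

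**(F1)** A von Neumann subalgebra $L$ with $\Delta(L)\subseteq L\otimes L$, invariant under the unitary antipode and the scaling group, is again a locally compact quantum group [B-V, Appendix].

**(F2)** The maps $X\mapsto\widehat M\cap X'$ and $L\mapsto M\cap L'$ are mutually inverse bijections between the right coideals of $M$ and those of $\widehat M$ [K-S1].

**(F3)** For a right coideal $X$, the span of $(1\otimes M)\Delta(X)$ is $\sigma$-weakly dense in $X\otimes M$ [K-S2, Section 2].

**(F4)** The algebra $Z=\{x\in M\mid\Delta(x)\text{ is central}\}$, with the restricted coproduct, is $L^\infty(H)$ for a locally compact group $H$. The algebra $\widehat M\cap Z'$ is generated by the elements $(\mu\otimes\iota)(W^*(x\otimes1)W)$ with $x\in M$ and $\mu\in M_*$.

Statement (F4) is the central exact sequence of [K-S-S], applied to $\widehat G$. We call $H$ the *cocentre* of $G$.

## 1. Open matched pairs and the adjoint action

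Let $A$, $B$ and $D$ be regular multiplier Hopf algebras. Let $\pi_A:D\to A$ and $\pi_B:D\to B$ be surjective homomorphisms that respect the coproducts. Put
$$j=(\pi_A\otimes\pi_B)\Delta:D\to M(A\otimes B).$$

**1.1 Definition** We call $(A,B)$ an *open matched pair* in $D$ if $j$ is injective and $A\otimes B\subseteq j(D)$. The ideal $I=j^{-1}(A\otimes B)$ is the *big cell*. The pair is *genuine* if $I=D$.

**1.2 Remark** i) Let $H_1,H_2$ be closed subgroups of a second countable totally disconnected locally compact group $H$. Take the three algebras of locally constant functions with compact support. Then $j(f)(h_1,h_2)=f(h_1h_2)$. The pair is open if $H_1\cap H_2$ is trivial and $H_1H_2$ is open and dense. In that case $I=C_c^\infty(H_1H_2)$.

ii) We treat both components as function algebras. A genuine pair gives two coactions, and dualizing one of them leads to the action and coaction used for bicrossproducts. Compare Section 7.2 of [M].

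For the rest of this section we fix an open matched pair. The algebra $I$ has local units and is an ideal of $M(D)$. The extension of $j$ to $M(D)$ is injective. Applying the antipode shows that $(B,A)$ is also an open matched pair, with big cell $S(I)$.

*Translations and invariant multipliers*

Call a functional $f$ *reduced* if $f=f(\,\cdot\,e)$ for some $e$ in the algebra. For $d\in D$ and reduced $f$, the elements
$$d\leftharpoonup f=(f\otimes\iota)\Delta(d),\qquad f\rightharpoonup d=(\iota\otimes f)\Delta(d)$$
belong to $D$. The reduced functionals separate points and form an algebra under convolution.

**1.3 Lemma** Let $a\in I$. For reduced functionals $f$ on $A$ and $g$ on $B$, the elements $a\leftharpoonup f\pi_A$ and $g\pi_B\rightharpoonup a$ are in $I$. Moreover
$$(c\otimes1)\Delta(a)\in I\otimes D+D\otimes\ker\pi_B\qquad(c\in D).$$

**Proof**: Coassociativity gives $j(a\leftharpoonup f\pi_A)=((f\otimes\iota)\Delta_A\otimes\iota)j(a)$, which lies in $A\otimes B$. The case of $g$ is symmetric. Hence $\iota\otimes g$ maps $(\iota\otimes\pi_B)((c\otimes1)\Delta(a))$ into $I$ for every reduced $g$. So this tensor lies in $I\otimes B$. $\square$

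Let $X=\{x\in M(D)\mid(\pi_A\otimes\iota)\Delta(x)=1\otimes x\}$.

**1.4 Lemma** The map $\pi_B$ is injective on $X$, and $B\subseteq\pi_B(X)$.

**Proof**: For $x\in X$ we have $j(x)=1\otimes\pi_B(x)$. This gives injectivity.

Let $b\in B$. Lifting $b$ to $D$, we see that $j(D)(1\otimes b)$ and $(1\otimes b)j(D)$ lie in $A\otimes B\subseteq j(D)$. So $1\otimes b=j(x)$ for some $x\in M(D)$. Finally, $(\iota\otimes j)(\pi_A\otimes\iota)\Delta=(\Delta_A\otimes\iota)j$ and $\iota\otimes j$ is injective. Therefore $x\in X$. $\square$

*The adjoint action*

For $x\in M(D)$ and $a\in D$, define the multiplier $x\triangleleft a=\sum S(a_{(1)})xa_{(2)}$. It satisfies
$$\Delta(x\triangleleft a)=\sum(S(a_{(2)})\otimes S(a_{(1)}))\Delta(x)(a_{(3)}\otimes a_{(4)}).\tag{1.1}$$
This gives the usual Yetter–Drinfeld identity
$$\sum(1\otimes a_{(1)})\Delta(x\triangleleft a_{(2)})=\sum(S(a_{(1)})\otimes1)\Delta(x)(a_{(2)}\otimes a_{(3)}).\tag{1.2}$$

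**1.5 Lemma** If $x\in X$ and $\pi_B(a)=0$, then $x\triangleleft a=0$.

**Proof**: Apply $\pi_A\otimes\iota$ to (1.1). The factors $S(a_{(2)})$ and $a_{(3)}$ cancel, so $x\triangleleft a\in X$. Since $\pi_B(x\triangleleft a)=\pi_B(x)\triangleleft\pi_B(a)=0$, Lemma 1.4 applies. $\square$

An *adjoint coefficient* of $B$ is a functional of the form $b'\mapsto\omega(u(b\triangleleft b')v)$, where $b,u,v\in B$ and $\omega$ is any functional on $B$. It depends only on $\Delta(b')(S^{-1}(u)\otimes v)$, so it is reduced.

**1.6 Proposition** If $g$ is an adjoint coefficient of $B$, then $I\leftharpoonup g\pi_B\subseteq I$.

**Proof**: Fix $a\in I$ and $u,v\in D$. With $\Delta^{(2)}=(\Delta\otimes\iota)\Delta$, write
$$\Delta^{(2)}(a)(S^{-1}(u)\otimes v\otimes1)=\sum_ip_i\otimes q_i\otimes r_i$$
as a finite sum in $D\otimes D\otimes D$. For $x\in X$ put
$$T(x)=\sum_i(S(p_i)\otimes1)\Delta(x)(q_i\otimes r_i).$$

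We first show that $T(x)\in D\otimes I$. Take $c\in D$ and write $(c\otimes1)\Delta(a)=\sum_ks_k\otimes t_k$. By (1.2),
$$(1\otimes c)T(x)=\sum_k(u\otimes s_k)\Delta(x\triangleleft t_k)(v\otimes1).$$
By Lemmas 1.3 and 1.5, we may assume on the right that all $s_k$ lie in $I$. As $D\otimes I$ is an ideal of $M(D\otimes D)$, the sum lies in $D\otimes I$. Taking for $c$ a local unit proves the claim.

By coassociativity, $X$ also contains $(\iota\otimes f(c'\,\cdot\,c))\Delta(x)$ for every functional $f$ and all $c,c'\in D$. The claim, applied to these multipliers, gives
$$\sum_i(S(p_i)\otimes1\otimes1)\Delta^{(2)}(x)(q_i\otimes r_i\otimes c)\in D\otimes I\otimes D.$$
Apply the map $y\otimes z\mapsto S^{-1}(z)y$ to the last two factors. It sends $I\otimes D$ into $I$, and we obtain
$$\sum_iS(p_i)xq_i\otimes S^{-1}(c)r_i\in D\otimes I.$$
With a local unit we can remove $S^{-1}(c)$. Thus $\sum u(x\triangleleft a_{(1)})v\otimes a_{(2)}\in D\otimes I$. Now apply $\omega\pi_B\otimes\iota$, and use Lemma 1.4 and the surjectivity of $\pi_B$. $\square$

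We say that the adjoint action of $B$ is *inner faithful* if the convolution algebra generated by its adjoint coefficients separates the points of $B$.

**1.7 Theorem** If the adjoint action of $A$ or of $B$ is inner faithful, then the open matched pair $(A,B)$ is genuine.

**Proof**: By symmetry we may assume this for $B$. The reduced functionals $f$ on $D$ with $I\leftharpoonup f\subseteq I$ form an algebra $\mathcal S$. By Lemma 1.3 and Proposition 1.6, it contains $(f\otimes g)\circ j$ whenever $f$ is reduced on $A$ and $g$ is a product of adjoint coefficients of $B$.

If $d\neq0$, then $(f\otimes\iota)j(d)$ is a non-zero element of $B$ for some reduced $f$. Hence $\mathcal S$ separates the points of $D$. It follows that $(1\otimes c)\Delta(a)\in D\otimes I$ for all $a\in I$ and $c\in D$. Therefore
$$\varepsilon(a)c=\sum ca_{(2)}S^{-1}(a_{(1)})\in I.$$
The counit $\varepsilon=(\varepsilon_A\otimes\varepsilon_B)j$ does not vanish on $I$. So $I=D$. $\square$

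For commutative algebras the adjoint action is trivial, which is why non-genuine pairs of groups can exist. The next two sections treat all cases between these extremes, in the presence of Haar weights.

## 2. The underlying matched pair of groups

**2.1 Definition** Two closed subgroups $G_1,G_2$ of $G$ are *matched* if there is a \*-isomorphism $j:M\to M_1\otimes M_2$ with
$$(j\otimes\iota)W=(W_1)_{13}(W_2)_{23}.$$

This is the operator algebra form of the map $j$ of Section 1. The double crossed products of [B-V] are of this type. The definition is symmetric. Indeed, let $R,R_1,R_2$ be the unitary antipodes and $\sigma$ the flip. Then $j'=\sigma(R_1\otimes R_2)jR$ satisfies $(j'\otimes\iota)W=(W_2)_{13}(W_1)_{23}$.

Fix a matched pair. Applying both sides to the first leg of $W$, one checks that
$$(\iota\otimes j)\gamma_1=(\Delta_1\otimes\iota)j,\qquad(\iota\otimes\gamma_2)\gamma_1=(j\otimes\iota)\Delta,\tag{2.1}$$
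$$(j\otimes j)\Delta=(\iota\otimes j'j^{-1}\otimes\iota)(\Delta_1\otimes\Delta_2)j.\tag{2.2}$$
Let $H,H_1,H_2$ be the cocentres of $G,G_1,G_2$, with algebras $Z,Z_1,Z_2$.

**2.2 Proposition** We have $j(Z)=Z_1\otimes Z_2$. The groups $H_1$ and $H_2$ embed as closed subgroups of $H$, in such a way that
$$\gamma_i(f)(h_i,h)=f(h_ih),\qquad j(f)(h_1,h_2)=f(h_1h_2)\qquad(f\in C_0(H)).\tag{2.3}$$
Their intersection is trivial, and $\Omega=H_1H_2$ has a complement of measure zero.

**Proof**: By (2.2), $\Delta(x)$ is central if and only if $(\Delta_1\otimes\Delta_2)j(x)$ is central. Taking slices, this holds if and only if $j(x)\in Z_1\otimes Z_2$.

By (2.1), $\gamma_1$ then restricts to an action of $H_1$ on $L^\infty(H)$. This action commutes with right translations. So it is left translation along a continuous homomorphism $\theta_1:H_1\to H$. We define $\theta_2$ in the same way. The second identity in (2.1) gives
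$$j(f)(h_1,h_2)=f(\theta_1(h_1)\theta_2(h_2)),$$
first for slices of $\Delta(C_0(H))$, and then for all $f\in C_0(H)$ by density.

As $j$ is a normal isomorphism from $Z$ onto $Z_1\otimes Z_2$, the product map carries the Haar measure class of $H_1\times H_2$ to that of $H$. Hence its range is conull.

Suppose $\theta_1(k_1)=\theta_2(k_2)$. Then $(h_1,h_2)\mapsto(h_1k_1,k_2^{-1}h_2)$ acts trivially on $j(Z)=L^\infty(H_1\times H_2)$. So $k_1$ and $k_2$ are trivial.

Finally, by (2.1), the regular representation of $H$ composed with $\theta_1$ is a multiple of the regular representation of $H_1$. Its coefficients vanish at infinity, so $\theta_1$ is proper. The same holds for $\theta_2$. $\square$

Thus $(H_1,H_2)$ is a matched pair in the sense of [B-S-V]. We call it the *underlying pair of groups*.

*The two homogeneous spaces*

Put $X_i=M\cap L_i'$ and $\beta(x)=W^*(x\otimes1)W$.

**2.3 Lemma** We have $\beta(X_1)\subseteq X_1\otimes L_2$ and $\beta(X_2)\subseteq X_2\otimes L_1$. The algebras $X_1$ and $X_2$ together generate $M$.

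**Proof**: By (2.1), $j(X_1)=1\otimes M_2$. If $j(x)=1\otimes b$, then
$$(j\otimes\iota)\beta(x)=1\otimes W_2^*(b\otimes1)W_2.$$
This gives the first inclusion. The second follows by using $j'$.

For the last statement it suffices, by (F2), to show that $L_1\cap L_2=\mathbb C$. By (F1), this intersection defines a closed subgroup $K$ of both $G_1$ and $G_2$. Let $\gamma^r$ be its right translation action on $M_1$, and $\gamma^l$ its left translation action on $M_2$. Both $(\gamma^r\otimes\iota)j$ and $(\iota\otimes\gamma^l)j$ send $W$ to $(W_1)_{14}(W_K)_{24}(W_2)_{34}$. So they are equal. Evaluating on $j^{-1}(1\otimes b)$ shows that $\gamma^l$ is trivial. Hence $W_K=1$. $\square$

*The fibres over $H$*

The algebra $C_0(H)$ acts non-degenerately on $C_0(G)$ by central multipliers. Write $a(h)$ for the image of $a\in C_0(G)$ in the fibre at $h$. As in any $C_0(H)$-algebra, the sets $\{h\mid\|a(h)\|\geq t\}$ with $t>0$ are compact, and $\|a\|=\sup_h\|a(h)\|$.

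A non-zero non-degenerate representation *lies over* $h$ if it factors through the fibre at $h$. Every irreducible representation lies over some point.

**2.4 Lemma** All fibres are non-zero.

**Proof**: The set $\Sigma$ of points with non-zero fibre is $\sigma$-compact. It is closed under products, because $(\rho\otimes\rho')\Delta$ lies over $hh'$ when $\rho,\rho'$ lie over $h,h'$.

Let $F\subseteq H\setminus\Sigma$ be compact. Upper semicontinuity of the fibre norms gives $1_Fa=0$ for all $a\in C_0(G)$. So $F$ is a null set, and $\Sigma$ is conull. Therefore $H=\Sigma\Sigma\subseteq\Sigma$. $\square$

The lemma holds for any locally compact quantum group, in particular for $G_1$ and $G_2$.

## 3. The big cell

Let $\mathcal I=j^{-1}(C_0(G_1)\otimes C_0(G_2))$. By Definition 2.1, the elements of $C_0(G)$ are multipliers of $\mathcal I$.

**3.1 Definition** The matched pair is *open* if $\mathcal I\subseteq C_0(G)$ and $\mathcal I$ contains a non-zero element of the Fourier algebra. It is *genuine* if $\mathcal I=C_0(G)$.

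For groups, these conditions say that $G_1G_2$ is open, respectively equal to $G$.

Assume from now on that the pair is open, and put
$$J=\{\omega\in\widehat M_*\mid a_\omega\in\mathcal I\}.$$
This is a non-zero subspace. It is norm closed, hence weakly closed. For $y=(\mu\otimes\iota)W_1$ we have $j(a_{\omega(y\,\cdot\,)})=((\mu\otimes\iota)\Delta_1\otimes\iota)j(a_\omega)$, and there is a similar formula on the other side. By density it follows that
$$\omega(y_1\,\cdot\,y_2)\in J\qquad(\omega\in J,\ y_1\in L_1,\ y_2\in L_2).\tag{3.1}$$
In particular, *some $\omega\in J$ has $\omega(1)\neq0$*. Otherwise every $\omega\in J$ would vanish on $L_1L_2$, which would give $j(a_\omega)=0$.

The next result is the analytic counterpart of Proposition 1.6.

**3.2 Proposition** If $\omega\in J$ and $y\in\widehat M\cap Z'$, then $\omega(y\,\cdot\,)\in J$.

**Proof**: We may assume $\mathcal I\neq C_0(G)$. Let $\mathcal T$ be the set of $y\in\widehat M$ such that $\omega(y\,\cdot\,)\in J$ for all $\omega\in J$. It is a $\sigma$-weakly closed algebra, and it contains $L_1$ by (3.1). We claim that it also contains $(\mu\otimes\iota)\beta(x)$ for all $x\in X_1$ and $\mu\in M_*$.

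Choose a non-degenerate representation $\rho$ of $C_0(G)$ on a Hilbert space $\mathcal K$, with kernel $\mathcal I$. Put $U=(\rho\otimes\iota)W$. Then $\omega\in J$ if and only if $(\iota\otimes\omega)U=0$.

Let $V\in\widehat M'\otimes M$ be the right regular unitary, so that $\Delta(x)=V(x\otimes1)V^*$. Conjugation by $(\iota\otimes\rho)V$ defines a normal homomorphism $\gamma:M\to M\otimes B(\mathcal K)$. It satisfies
$$(\gamma\otimes\iota)W=W_{13}U_{23},\qquad(\gamma\otimes\iota)\Delta(x)=U_{23}^*\Delta(x)_{13}U_{23}.\tag{3.2}$$

Fix $\omega\in J$ and define a normal map on $M\otimes B(\mathcal K)$ by
$$\Phi(z)=(\iota\otimes\iota\otimes\omega)(W_{13}^*z_{12}W_{13}U_{23}).$$
It commutes with left multiplication by $1\otimes B(\mathcal K)$. For $x\in X_1$, the first formula in (3.2) gives
$$\Phi(\gamma(x))=(\iota\otimes\iota\otimes\omega)\big(U_{23}\,(\gamma\otimes\iota)\beta(x)\big).$$
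By Lemma 2.3, the last leg of $(\gamma\otimes\iota)\beta(x)$ lies in $L_2$. So this expression is zero by (3.1). Hence $\Phi$ vanishes on the $\sigma$-weakly closed span $\mathcal Y$ of $(1\otimes B(\mathcal K))\gamma(X_1)$.

We now show that $X_1\otimes1\subseteq\mathcal Y$. Since $X_1$ is a right coideal, the second formula in (3.2) shows that $\mathcal Y$ contains
$$(\iota\otimes\iota\otimes\nu)(T_{23}\Delta(x)_{13}U_{23})$$
for $x\in X_1$, $\nu\in B(L^2(G))_*$ and $T=(T'\otimes T'')U^*$, with $T',T''$ arbitrary bounded operators. By density the same holds for every $T\in B(\mathcal K\otimes L^2(G))$. By (F3), $\mathcal Y$ then contains all elements $x\otimes(\iota\otimes\nu)U$ with $x\in X_1$. As $\rho$ is non-degenerate, it contains $x\otimes1$.

Thus $\Phi(x\otimes1)=0$ for $x\in X_1$. Slicing with $\mu$ gives $(\iota\otimes\omega(y\,\cdot\,))U=0$ for $y=(\mu\otimes\iota)\beta(x)$. This proves the claim.

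By Lemma 2.3, the slices of $\beta(X_2)$ lie in $L_1\subseteq\mathcal T$. The slices of $\beta(X_1)$ and $\beta(X_2)$ form a self-adjoint set, so $\mathcal T$ contains the von Neumann algebra $L$ that they generate. Because $X_1$ and $X_2$ generate $M$, we have $\beta(M)\subseteq M\otimes L$. By (F4), $L=\widehat M\cap Z'$. $\square$

We come to the *main result*.

**3.3 Theorem** Let $(G_1,G_2)$ be an open matched pair in a locally compact quantum group $G$, with underlying pair of groups $H_1,H_2\subseteq H$. Then $\Omega=H_1H_2$ is open in $H$, and
$$j^{-1}(C_0(G_1)\otimes C_0(G_2))=C_0(\Omega)\,C_0(G).$$
In particular, $(G_1,G_2)$ is genuine if and only if $H=H_1H_2$.

**Proof**: Let $\rho$ be an irreducible representation of $C_0(G)$ over $h$. We first show that
$$\rho(\mathcal I)\neq0\iff h\in\Omega.\tag{3.3}$$

Suppose $\rho(\mathcal I)\neq0$. Then $\rho j^{-1}$ is an irreducible representation of $C_0(G_1)\otimes C_0(G_2)$. It lies over a point $(h_1,h_2)$ of $H_1\times H_2$, and (2.3) gives $h=h_1h_2$.

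Conversely, suppose that $h=h_1h_2$ and $\rho(\mathcal I)=0$. By Lemma 2.4, there are representations $\rho_i$ of $C_0(G_i)$ over $h_i^{-1}$. Put
$$U=(\rho\otimes\iota)W,\qquad U_i=(\rho_i\otimes\iota)W_i,\qquad Y=(U_1)_{14}U_{24}(U_2)_{34}.$$
We regard $Y$ as a unitary in $B(\mathcal K)\otimes\widehat M$, where $\mathcal K$ is the tensor product of the three representation spaces. For $f\in C_0(H)$ we have
$$U^*(1\otimes f)U=1\otimes f(h\,\cdot\,),\qquad U_i^*(1\otimes f)U_i=1\otimes f(h_i^{-1}\,\cdot\,).$$
Since $h_1^{-1}hh_2^{-1}$ is the identity, $Y$ commutes with $1\otimes Z$. So $Y\in B(\mathcal K)\otimes(\widehat M\cap Z')$.

By (3.1), $(\iota\otimes\omega)Y=0$ for all $\omega\in J$. Proposition 3.2 then gives $(\iota\otimes\omega)(TY)=0$ for all $T\in B(\mathcal K)\otimes(\widehat M\cap Z')$. With $T=Y^*$ we get $\omega(1)=0$ for all $\omega\in J$. This is a contradiction, and (3.3) is proved.

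Next we show that $\Omega$ is open. By Lemma 2.4 and separability, countably many of the compact sets $K_a=\{h\mid\|a(h)\|\geq1\}$ cover $H$. By Baire's theorem, one of them has non-empty interior $O$.

By (3.3), the fibres of $C_0(G)/\mathcal I$ vanish over $\Omega$, and elsewhere they agree with those of $C_0(G)$. So $K_a\setminus\Omega$ is the set where the image of $a$ in this quotient has fibre norm at least $1$. It is therefore compact, and it is null by Proposition 2.2. Removing it from $O$ leaves a non-empty open subset of $\Omega$. As $\Omega$ is an orbit of $H_1\times H_2$, it is open.

By (3.3), the closed ideals $\mathcal I$ and $C_0(\Omega)C_0(G)$ are annihilated by the same irreducible representations. So they are equal. The last statement follows from Lemma 2.4. $\square$

**3.4 Corollary** If the cocentre of $G_1$ or of $G_2$ is compact or discrete, then the open matched pair is genuine. This applies in particular when $M_1$ or $M_2$ is a factor.

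**Proof**: If $H_1$ is compact, then $\Omega$ is closed. If $H_1$ is discrete, it is countable. Then $H_2$ has positive measure, so it is open, and again $\Omega$ is closed. A closed conull subset of $H$ equals $H$. The case of $H_2$ is symmetric. $\square$

*The case of algebraic quantum groups*

Let $(A,B)$ be an open matched pair in $D$, as in Definition 1.1. Assume that the three algebras are multiplier Hopf \*-algebras of countable dimension with positive integrals. Let $G_1,G_2,G$ be their completions [K-VD]. We also assume that $j$ extends to a matching as in Definition 2.1. For groups, this is the requirement that the product be conull.

**3.5 Theorem** In this situation, the identity component $H^0$ of $H$ is compact and equals $H_1^0H_2^0$. The groups $H_1/H_1^0$ and $H_2/H_2^0$ form an open matched pair in the totally disconnected group $H/H^0$, and $\Omega$ is the inverse image of their product. The big cell is
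$$I=\{a\in D\mid a=1_Ca\text{ for some compact open set }C\subseteq\Omega\}.$$
Hence $(A,B)$ is genuine if and only if this pair of totally disconnected groups is genuine.

**Proof**: The algebra $D$ lies in the Fourier algebra, and $I$ is dense in $\mathcal I$. So Theorem 3.3 applies.

The inclusion $Z\subseteq M$ makes $\widehat H$ a closed subgroup of $\widehat G$. Restriction of functionals to $Z$ therefore maps the dual $\widehat D$ onto a dense multiplier Hopf \*-subalgebra of $C_r^*(H)$. By [L-VD], such a subalgebra exists only if $H$ has a compact open subgroup. So $H^0$ is compact, and so are $H_1^0$ and $H_2^0$.

Since $\Omega$ is open, the orbit map $H_1\times H_2\to\Omega$ is a homeomorphism. Thus $H_1^0H_2^0$ is a compact connected component of $\Omega$. It has a compact open neighbourhood in $\Omega$. This neighbourhood is open and closed in $H$, so it contains $H^0$. Hence $H^0=H_1^0H_2^0$ and $\Omega=H_1H^0H_2$. The statements about the quotient groups now follow from the uniqueness of factorizations in $\Omega$. We also see that $\Omega$ is a directed union of compact open sets.

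Let $a\in I$ and choose $e\in I$ with $ea=a$. By Theorem 3.3, there is a compact open $C\subseteq\Omega$ with $\|(1-1_C)e\|<1$. The element $(1-1_C)a$ is fixed by left multiplication with $(1-1_C)e$. So it is zero.

Conversely, let $a=1_Ca\in D$ and choose $e\in D$ with $ea=a$. Since $1_Ce\in\mathcal I$, there is $b\in I$ with $\|1_Ce-b\|<1$. Then
$$a=(1-(1_Ce-b))^{-1}\,ba.$$
Choose $e'\in I$ with $bae'=ba$. Then $a=ae'\in I$.

If $\Omega=H$, the argument used above for $a\in I$ applies to every $a\in D$, and we get $I=D$. If $I=D$, then $\Omega=H$ by Theorem 3.3. $\square$

## 4. Examples and special cases

*Non-genuine pairs*

**4.1 Example** Let $H$ be the $ax+b$ group of $\mathbb Q_p$, and let $H_1,H_2$ be the stabilizers of $0$ and $1$, as in [B-S-V]. Then $H_1H_2=\{h\mid h(1)\neq0\}$. By Remark 1.2, this is an open matched pair that is not genuine.

**4.2 Example** Keep these groups. Let $N_1,N_2$ be compact quantum groups on which $H$ acts by automorphisms. Assume that the induced actions $\alpha$ on their Hopf \*-algebras $P_1,P_2$ have open stabilizers. For instance, take products of copies of any compact quantum group, indexed by the cosets of an open subgroup of $H$.

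Let $D$, $A$ and $B$ be the function algebras of $(N_1\times N_2)\rtimes H$, $N_1\rtimes H_1$ and $N_2\rtimes H_2$. Then
$$j(x\otimes y\otimes f)(h_1,h_2)=f(h_1h_2)\,x\otimes\alpha_{h_1}(y).$$
So the pair is open, with big cell $P_1\otimes P_2\otimes C_c^\infty(H_1H_2)$. This gives non-genuine pairs whose components are neither commutative nor cocommutative.

*Quantum groups that admit only genuine open pairs*

A pair with a unital component is genuine for trivial reasons. The following examples include algebras that have neither a unit nor a cointegral.

**4.3 Example** Let $B$ be the convolution algebra $C_c^\infty(\Gamma)$ of a totally disconnected locally compact group with trivial centre. Its adjoint coefficients are locally constant functions on $\Gamma$. They include the constants and separate points. So on every compact open set they generate all locally constant functions.

The adjoint action is therefore inner faithful. By Theorem 1.7, every open matched pair with component $B$ is genuine. This covers the Hecke algebras of $PGL_n(\mathbb Q_p)$ and of the group $H$ in Example 4.1.

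**4.4 Example** The cocentre of the dual of a locally compact group $\Gamma$ is the Pontryagin dual of the centre of $\Gamma$. So Corollary 3.4 applies whenever that centre is compact or discrete.

The corollary also applies to $SL_q(2,\mathbb C)$, the double crossed product of $SU_q(2)$ and its dual. These two subgroups have a compact and a finite cocentre respectively. By Proposition 2.2, the cocentre of $SL_q(2,\mathbb C)$ is compact.

## 5. Conclusions and further research

Definition 1.1 provides the non-genuine matched pairs asked for in [De-VD-W], for the case of an open product, and Example 4.2 shows that quantum examples exist. Theorems 3.3 and 3.5 locate the failure of genuineness completely. It takes place in a matched pair of ordinary groups, and for algebraic quantum groups in a totally disconnected one.

Two questions are not settled here. First, Theorem 1.7 holds without integrals, but our construction of the underlying groups uses Haar weights. We do not know a version of Theorem 3.5 without positivity.

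Second, the adelic pairs of [B-S-V] are not open. Proposition 2.2 still applies to pairs of that kind, but the proof of Theorem 3.3 does not. We do not know whether a matched pair that is not open can have a genuine underlying pair of groups.
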